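\documentclass[11pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newcommand\R{\mathbb R}
\newcommand\e{\varepsilon}
\newcommand\bxi{\boldsymbol{\xi}}
\newcommand\ba{\boldsymbol{a}}
\DeclareMathOperator*{\osc}{osc}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}

\begin{document}

\title[Multi-spike solutions of the Lane-Emden problem]
{Morse index and local uniqueness of multi-spike solutions to the planar Lane-Emden problem: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ianni, Luo and Yan determined the Morse index of the multi-spike solutions of the planar Lane-Emden problem and proved that these solutions are locally unique. We give short, independent proofs of both theorems from the leading order description of the spikes. We need no refined expansion, Pohozaev identity or finite dimensional reduction. Their degree formula then follows from the known existence result.
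\end{abstract}
\maketitle

\section{Introduction and main results}

Let $\Omega\subset\R^2$ be a smooth bounded domain. This paper concerns the solutions, for large $p$, of the Lane-Emden problem
\begin{equation}\label{LE}
\begin{cases}
-\Delta u=u^p&\text{in }\Omega,\\
u>0&\text{in }\Omega,\\
u=0&\text{on }\partial\Omega.
\end{cases}
\end{equation}
There is exactly one solution in a disk \cite{GNN}, and exactly one in a convex domain when $p$ is large \cite{DGIP19}. Dumbbell shaped domains and domains with holes can carry several \cite{Dancer,EMP}. To describe them, write the Dirichlet Green function as $G(x,z)=-\frac1{2\pi}\log|x-z|-H(x,z)$, and define the Kirchhoff-Routh function of $k$ distinct points of $\Omega$ by
\[
\Psi_k(z_1,\dots,z_k):=\sum_{j=1}^k\Big(H(z_j,z_j)-\sum_{l\ne j}G(z_j,z_l)\Big).
\]
By \cite{DIP,DGIP18,Thizy}, solutions $u_p$ with $p\|\nabla u_p\|_2^2$ bounded develop, along a subsequence $p\to+\infty$, finitely many spikes of height $\sqrt e$. The spikes are located at a critical point $\bxi=(\xi_1,\dots,\xi_k)$ of $\Psi_k$. The precise statement is Theorem \ref{thm:asym} below. A family with the properties listed there is called a \emph{$k$-spike solution concentrating at $\bxi$}.

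The Morse index $m(u_p)$ is the number of eigenvalues $\lambda<1$ of
\begin{equation}\label{eig}
-\Delta\phi=\lambda\,pu_p^{p-1}\phi\ \text{ in }\Omega,\qquad \phi=0\ \text{ on }\partial\Omega,
\end{equation}
and the augmented index $m_0(u_p)$ is the number of eigenvalues $\lambda\le1$, counted with multiplicity. We denote by $m(\bxi,\Psi_k)$ and $m_0(\bxi,\Psi_k)$ the numbers of negative and of nonpositive eigenvalues of $D^2\Psi_k(\bxi)$.

The three theorems below are due to Ianni, Luo and Yan \cite{ILY}. Our contribution is their proof.

\begin{Thm}\label{thm:morse}
If $u_p$ is a $k$-spike solution concentrating at $\bxi$, then for all large $p$
\[
k\le k+m(\bxi,\Psi_k)\le m(u_p)\le m_0(u_p)\le k+m_0(\bxi,\Psi_k)\le 3k.
\]
In particular, if $\bxi$ is nondegenerate, then $u_p$ is nondegenerate and $m(u_p)=k+m(\bxi,\Psi_k)$.
\end{Thm}

The case $k=1$ is in \cite{DGIP19}, and the nondegeneracy for all $k$ is in \cite{GILY}. Analogous formulas hold in higher dimensions \cite{BLR,Rey,GP} and for the Gelfand problem \cite{GGOS}. The proof in \cite{ILY} follows $3k+1$ eigenpairs of \eqref{eig}. Of these eigenvalues, $2k$ are exponentially close to $1$, and they are located by means of local Pohozaev identities and the sharp expansions of \cite{GILY}.

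We estimate no eigenvalue of \eqref{eig}. Translations and dilations of $u_p$ give \emph{exact} solutions of the linearized equation, and we use them in two ways. The dilation field solves a Robin problem around each spike, and this shows that a spike carries at most three negative directions. The translation fields, glued to derivatives of $G$, give test functions on which the second variation is computed \emph{away} from the spikes. There it is close to $\frac12D^2\Psi_k(\bxi)$.

\begin{Thm}\label{thm:degree}
Let $\bxi$ be a nondegenerate critical point of $\Psi_k$. For large $p$, the $k$-spike solutions concentrating at $\bxi$ have total Leray-Schauder degree $(-1)^{k+m(\bxi,\Psi_k)}$.
\end{Thm}

\begin{Thm}\label{thm:unique}
Let $\bxi$ be a nondegenerate critical point of $\Psi_k$. Two $k$-spike solutions $u_p$, $\tilde u_p$ concentrating at $\bxi$ coincide, and are nondegenerate, for all large $p$.
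\end{Thm}

In \cite{ILY} the degree is computed by a finite dimensional reduction, after expanding each spike up to an error of order $p^{-3}$. Uniqueness is then deduced by counting. The same scheme is applied to nodal solutions in \cite{CLZ}. Guo and Pu \cite{GuoPu} prove local uniqueness for the Lane-Emden system, and hence for \eqref{LE}, by a reduction built on exact radial solutions; they take the scalar index formula from \cite{ILY}.

The direct method studies the normalized difference of two solutions, as in \cite{GILY} for $k=1$ and in \cite{BJLY,WZ} for mean field equations. For $k\ge2$ it meets the obstacle pointed out in \cite{ILY}: one would need to know in advance that the two maximum points of a spike are much closer than its exponentially small width. We remove the obstacle by translating and dilating $\tilde u_p$, separately at each spike, until its maximum point and height agree with those of $u_p$. The difference then vanishes to second order, and an estimate in the style of the Schwarz lemma controls it.

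Several ingredients are borrowed. Cutoffs of the derivatives of $u_p$ serve as test functions in \cite{GP,GGOS,DGIP19,ILY}. Picone's identity is classical, and bounding an index through positivity in the neck regions is the strategy of \cite{DGR}. Eliminating the kernel of the linearized Liouville operator by prescribing the value and gradient at a point, within a weighted blow-up argument, is a device of \cite{CL,GILY}. The matching of inner and outer expansions in Section \ref{sec:unique} is related to the construction in \cite{BP}.

We use no result of \cite{ILY} or \cite{GILY}. We do not recover the eigenvalue asymptotics that \cite{ILY} obtains along the way. The paper is arranged as follows.
\begin{itemize}
\item Section \ref{sec:basic} states the two results that we quote and derives some elementary facts. The second quoted result, the existence theorem of \cite{EMP}, is needed only for Theorem \ref{thm:degree}.
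\item Section \ref{sec:morse} proves Theorem \ref{thm:morse}.
\item Section \ref{sec:unique} proves the uniqueness in Theorem \ref{thm:unique}, independently of Section \ref{sec:morse}.
\item Section \ref{sec:degree} deduces Theorem \ref{thm:degree}.
\end{itemize}

Constants $C,c>0$ do not depend on $p$, which is always assumed large. We write $\|\phi\|=\|\nabla\phi\|_{L^2(\Omega)}$ and $B_\rho=B_\rho(0)$. The gradients of $G$ and $H$ in their two arguments are $\nabla_x$ and $\nabla_z$.

\section{Basic results}\label{sec:basic}

\subsection{Known results on spike solutions}
For a solution $u_p$ and a configuration $\bxi$, set
\[
v_p:=\frac{p\,u_p}{8\pi\sqrt e},\qquad V_p:=pu_p^{p-1},\qquad
\Gamma:=\sum_{j=1}^kG(\cdot,\xi_j),\qquad \mathcal S:=\{\xi_1,\dots,\xi_k\}.
\]
Fix $d>0$ such that the balls $B_{4d}(\xi_j)$ are disjoint and contained in $\Omega$. Let $U(y):=-2\log(1+|y|^2/8)$, so that $-\Delta U=e^U$ and $\int_{\R^2}e^U=8\pi$.

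\begin{Thm}[\cite{DIP,DGIP18,Thizy}; collected in {\cite[Section 2.2]{DGIP19}}]\label{thm:asym}
Let $u_p$ solve \eqref{LE}, with $p\to+\infty$ and $p\|u_p\|^2$ bounded. Along a subsequence there are $k\ge1$ and a critical point $\bxi$ of $\Psi_k$ with the following properties.
\begin{enumerate}
\item[(a)] $v_p\to\Gamma$ in $C^2_{loc}(\overline\Omega\setminus\mathcal S)$, and $p\|u_p\|^2\to8\pi ek$.
\item[(b)] Let $x_{p,j}$ be a maximum point of $u_p$ in $\overline{B_{2d}(\xi_j)}$. Put $M_{p,j}:=u_p(x_{p,j})$ and $\e_{p,j}:=(pM_{p,j}^{p-1})^{-1/2}$. Then $x_{p,j}\to\xi_j$, $M_{p,j}\to\sqrt e$, and
\[
w_{p,j}(y):=\frac p{M_{p,j}}\big(u_p(x_{p,j}+\e_{p,j}y)-M_{p,j}\big)\to U(y)\quad\text{in }C^2_{loc}(\R^2).
\]
\item[(c)] $V_p(x)\min_j|x-x_{p,j}|^2\le C$ and $|\nabla v_p(x)|\min_j|x-x_{p,j}|\le C$ in $\Omega$.
\end{enumerate}
\end{Thm}

It follows that $u_p$ is bounded and that $V_p\to0$ locally uniformly in $\overline\Omega\setminus\mathcal S$. In the variable $y=(x-x_{p,j})/\e_{p,j}$ we have
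\begin{equation}\label{scale}
v_p=\frac{M_{p,j}}{8\pi\sqrt e}(p+w_{p,j}),\qquad
-\Delta_y w_{p,j}=\Big(1+\frac{w_{p,j}}p\Big)^p,\qquad
\e_{p,j}^2V_p=\Big(1+\frac{w_{p,j}}p\Big)^{p-1}=:\mathcal V_{p,j}.
\end{equation}
Moreover $\mathcal V_{p,j}\to e^U$ locally uniformly, and $w_{p,j}\le0$ for $|y|\le d/\e_{p,j}$.

\begin{Thm}[\cite{EMP}]\label{thm:EMP}
Let $\bxi$ be a nondegenerate critical point of $\Psi_k$. For every large $p$ there is a solution $u_p$ of \eqref{LE} such that, as $p\to+\infty$, we have $p\int_\Omega u_p^{p+1}\to8\pi ek$, $u_p\to0$ locally uniformly in $\overline\Omega\setminus\mathcal S$, and $\sup_{B_\tau(\xi_j)}u_p\to\sqrt e$ for each $j$ and each small $\tau>0$.
\end{Thm}

\subsection{The neck region}
From now on $u_p$ is a $k$-spike solution concentrating at $\bxi$.

\begin{Lem}\label{lem:neck}
There are $R\ge10$ and $r\in(0,d)$ such that, for large $p$ and all $j$,
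\begin{align}
y\cdot\nabla w_{p,j}(y)&\le-\tfrac72&&\text{for }R\le|y|\le r/\e_{p,j},\label{slope}\\
\mathcal V_{p,j}(y)&\le C(1+|y|)^{-3}&&\text{for }|y|\le r/\e_{p,j}.\label{decay}
\end{align}
\end{Lem}

\begin{proof}
Take any sequence $p\to+\infty$ and points $x=x(p)$ such that $s:=|x-x_{p,j}|\to0$ and $s/\e_{p,j}\to+\infty$. For \eqref{slope} it suffices to show that $(x-x_{p,j})\cdot\nabla v_p(x)\to-\frac1{2\pi}$, which by \eqref{scale} means $y\cdot\nabla w_{p,j}(y)\to-4$.

Let $F_p:=-\Delta v_p$, so that $0\le F_p\le CV_p$. By (a) and the divergence theorem, $\int_{B_d(\xi_j)}F_p\to1$ and $\int_\Omega F_p\le C$. Green's formula gives
\[
(x-x_{p,j})\cdot\nabla v_p(x)=-\frac1{2\pi}\int_{B_d(\xi_j)}\frac{(x-x_{p,j})\cdot(x-z)}{|x-z|^2}F_p(z)\,dz+O(s).
\]
Fix $\theta\in(0,\frac12)$ and split the integral into three parts.
\begin{itemize}
\item On $B_{\theta s}(x_{p,j})$ the kernel is $1+O(\theta)$. Here $F_p$ has mass $1+o(1)$, by (b) and $\int e^U=8\pi$.
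\item On $B_{\theta s}(x)$ we have $F_p\le Cs^{-2}$ by (c), so this part is $O(\theta)$.
\item On the rest of $B_d(\xi_j)$ the kernel is bounded by $1/\theta$, and the remaining mass is $o(1)$.
\end{itemize}
Since $\theta$ is arbitrary, the integral tends to $1$, which proves \eqref{slope}. Integrating along rays gives $w_{p,j}\le-\frac72\log(|y|/R)$ for $R\le|y|\le r/\e_{p,j}$. Then \eqref{decay} follows from $\mathcal V_{p,j}\le e^{6w_{p,j}/7}$, which holds for $p\ge7$.
\end{proof}

\subsection{The linearized Liouville equation}
In polar coordinates $(t,\vartheta)$, the $m$-th Fourier mode of $-\Delta\varphi=e^U\varphi$ solves $f''+f'/t+(e^U-m^2/t^2)f=0$. The solutions that are bounded near $t=0$ are the multiples of
\begin{equation}\label{fm}
f_m(t):=t^m\Big(m+\frac{8-t^2}{8+t^2}\Big),\qquad m=0,1,2,\dots
\end{equation}
This is checked by substitution. The function $f_0$ vanishes only at $t=\sqrt8$, and $f_m>0$ on $(0,\infty)$ for $m\ge1$.

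\subsection{The Hessian of the Kirchhoff-Routh function}
Put $A:=D^2\Psi_k(\bxi)$. By the symmetry of $G$ and $H$,
\begin{equation}\label{gradPsi}
\tfrac12\nabla_{z_j}\Psi_k(z_1,\dots,z_k)=\nabla_xH(z_j,z_j)-\sum_{l\ne j}\nabla_xG(z_j,z_l).
\end{equation}
Since $\bxi$ is critical, the regular part $\Gamma+\frac1{2\pi}\log|x-\xi_j|$ has zero gradient at $\xi_j$. Therefore the function
\begin{equation}\label{Theta}
\Theta_j(x):=(x-\xi_j)\cdot\nabla\Gamma(x)=-\frac1{2\pi}+O(|x-\xi_j|^2)
\end{equation}
extends smoothly to $B_{2d}(\xi_j)$. For $\ba=(a_1,\dots,a_k)\in(\R^2)^k$ define
\[
h_{\ba}(x):=-\sum_{l=1}^ka_l\cdot\nabla_zG(x,\xi_l),\qquad g_{\ba,j}:=h_{\ba}-a_j\cdot\nabla\Gamma .
\]
The function $h_{\ba}$ is harmonic in $\Omega\setminus\mathcal S$ and vanishes on $\partial\Omega$.

\begin{Lem}\label{lem:hess}
The function $g_{\ba,j}$ extends harmonically to $B_{2d}(\xi_j)$, and $\nabla g_{\ba,j}(\xi_j)=\frac12(A\ba)_j$.
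\end{Lem}

\begin{proof}
Since $\nabla_x+\nabla_z$ annihilates $\log|x-z|$,
\[
g_{\ba,j}(x)=a_j\cdot(\nabla_x+\nabla_z)H(x,\xi_j)-\sum_{l\ne j}(a_j\cdot\nabla_x+a_l\cdot\nabla_z)G(x,\xi_l).
\]
The gradient of this expression at $\xi_j$ is the derivative of \eqref{gradPsi} at $\bxi$ in the direction $\ba$.
\end{proof}

\section{The Morse index}\label{sec:morse}

Let $L_p:=-\Delta-V_p$ and $Q_p(\phi):=\int_\Omega(|\nabla\phi|^2-V_p\phi^2)$ for $\phi\in H^1_0(\Omega)$. The equation in \eqref{LE} is invariant under translations and under $u\mapsto\lambda^{2/(p-1)}u(\lambda\,\cdot)$. Hence $L_p$ annihilates the partial derivatives of $v_p$ and the functions
\[
Z_{p,j}:=(x-x_{p,j})\cdot\nabla v_p+\frac2{p-1}v_p
=\frac{M_{p,j}}{8\pi\sqrt e}\Big(y\cdot\nabla w_{p,j}+\frac{2(p+w_{p,j})}{p-1}\Big).
\]
By \eqref{slope} and $w_{p,j}\le0$, we have $Z_{p,j}<0$ for $R\e_{p,j}\le|x-x_{p,j}|\le r$. By (b), $Z_{p,j}\to\frac1{4\pi}f_0(|y|)$ in $C^1_{loc}$ as a function of $y$. By (a), $Z_{p,j}\to\Theta_j$ in $C^1_{loc}(B_{2d}(\xi_j)\setminus\{\xi_j\})$ as a function of $x$.

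\subsection{Three negative directions for each spike}

\begin{Lem}\label{lem:three}
For large $p$ there is a subspace $Y_p\subset H^1_0(\Omega)$ of codimension at most $3k$ such that, for all $\psi\in Y_p$, all $j$ and all $\rho\in[R\e_{p,j},r]$,
\begin{equation}\label{robin}
\int_{B_\rho(x_{p,j})}\big(|\nabla\psi|^2-V_p\psi^2\big)-\int_{\partial B_\rho(x_{p,j})}\frac{\partial_\nu Z_{p,j}}{Z_{p,j}}\,\psi^2\ge0 .
\end{equation}
\end{Lem}

\begin{proof}
Fix $j$ and write $Z=Z_{p,j}$. We show that three linear conditions on $\psi$ imply \eqref{robin}.

\smallskip
\noindent\emph{Step 1. It suffices to treat $\rho=R\e_{p,j}$.}
Where $Z\ne0$, the equation $L_pZ=0$ gives Picone's identity
\[
|\nabla\psi|^2-V_p\psi^2=Z^2\Big|\nabla\frac\psi Z\Big|^2+\operatorname{div}\Big(\frac{\psi^2\nabla Z}{Z}\Big).
\]
Integrating it over annuli shows that the left side of \eqref{robin} is nondecreasing in $\rho\in[R\e_{p,j},r]$. For $\rho=R\e_{p,j}$, in the variable $y$, the left side is a quadratic form $q_p$ on $H^1(B_R)$. Its coefficients converge uniformly to those of
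\[
q(\varphi):=\int_{B_R}\big(|\nabla\varphi|^2-e^U\varphi^2\big)-\beta\int_{\partial B_R}\varphi^2,\qquad
\beta:=\frac{f_0'(R)}{f_0(R)}=\frac{32R}{R^4-64}.
\]
Eigenvalues of these forms are taken with respect to $L^2(B_R)$.

\smallskip
\noindent\emph{Step 2. The form $q$ has at most four nonpositive eigenvalues.}
We separate variables. In the radial mode, $f_0$ is an eigenfunction with eigenvalue $0$, and it has exactly one zero in $(0,R)$. By Sturm's theorem, exactly two radial eigenvalues are nonpositive.

For $m\ge1$, let $\varphi=g(t)\cos m\vartheta$ or $g(t)\sin m\vartheta$ be smooth. Picone's identity with $f_m$ gives
\[
\frac{q(\varphi)}\pi=\int_0^Rf_m^2\Big|\Big(\frac g{f_m}\Big)'\Big|^2t\,dt+R\Big(\frac{f_m'(R)}{f_m(R)}-\beta\Big)g(R)^2 .
\]
If $m\ge2$, then $f_m'(R)/f_m(R)\ge 2/R-32/R^3>\beta$ because $R\ge10$, so $q$ is positive definite. If $m=1$, then $q$ is positive definite under the single condition $g(R)=0$. Thus the modes $\cos\vartheta$ and $\sin\vartheta$ contribute at most one nonpositive eigenvalue each.

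\smallskip
\noindent\emph{Step 3. Conclusion.}
By Step 2 and the min-max principle, $q_p$ has at most four nonpositive eigenvalues for large $p$. One of them is exactly zero, because $Z$ solves both the equation and the Robin condition associated with $q_p$. So at most three are negative, and $q_p\ge0$ on the orthogonal complement of their eigenfunctions.
\end{proof}

\subsection{Test functions}

\begin{Lem}\label{lem:test}
Given $\delta\in(0,1)$, there are $\rho_0>0$ and linear maps $(\R^2)^k\ni\ba\mapsto T_{p,\ba}\in H^1_0(\Omega)$ such that, for large $p$ and all $\ba$,
\[
L_pT_{p,\ba}=0\ \text{ in }\bigcup_jB_{\rho_0}(\xi_j),\qquad
\|L_pT_{p,\ba}\|_{H^{-1}}\le\delta|\ba|,\qquad
\big|Q_p(T_{p,\ba})-\tfrac12A\ba\cdot\ba\big|\le\delta|\ba|^2 .
\]
\end{Lem}

\begin{proof}
Points of the plane have zero capacity. Hence there are $\zeta_j\in C_c^\infty(B_d(\xi_j))$, equal to $1$ in some ball $B_{\rho_0}(\xi_j)$, with $\|\zeta_j\|$ as small as we wish. We choose them so that $\sigma_{\ba}:=\sum_j\zeta_jg_{\ba,j}$ satisfies $\|\sigma_{\ba}\|\le\frac\delta2|\ba|$ for all $\ba$. Define
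\[
T_{p,\ba}:=\Big(1-\sum_j\zeta_j\Big)h_{\ba}+\sum_j\zeta_j\,a_j\cdot\nabla v_p .
\]
In $B_{\rho_0}(\xi_j)$ this equals $a_j\cdot\nabla v_p$, so $L_pT_{p,\ba}=0$ there. Outside these balls,
\[
L_pT_{p,\ba}=\sum_j\big(\Delta\zeta_j+2\nabla\zeta_j\cdot\nabla\big)\big(h_{\ba}-a_j\cdot\nabla v_p\big)-V_p\Big(1-\sum_j\zeta_j\Big)h_{\ba}.
\]
So by (a), outside these balls $T_{p,\ba}\to h_{\ba}-\sigma_{\ba}$ and $L_pT_{p,\ba}\to\Delta\sigma_{\ba}$, uniformly in $x$ and in $|\ba|\le1$. Inside them $\Delta\sigma_{\ba}=0$. Therefore $\|L_pT_{p,\ba}\|_{H^{-1}}\to\|\sigma_{\ba}\|$ and
\[
Q_p(T_{p,\ba})=\int_\Omega T_{p,\ba}\,L_pT_{p,\ba}\to\int_\Omega h_{\ba}\,\Delta\sigma_{\ba}+\|\sigma_{\ba}\|^2 .
\]
Now differentiate $\sigma_{\ba}(z)=-\int_\Omega G(x,z)\Delta\sigma_{\ba}(x)\,dx$ at the points $z=\xi_j$. By Lemma \ref{lem:hess},
\[
\int_\Omega h_{\ba}\,\Delta\sigma_{\ba}=\sum_ja_j\cdot\nabla\sigma_{\ba}(\xi_j)=\tfrac12A\ba\cdot\ba .\qedhere
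\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:morse}}
Let $E_-$ and $E_+$ be the negative and positive spectral subspaces of $A$. Choose $\mu>0$ such that $\pm\frac12A\ba\cdot\ba\ge\mu|\ba|^2$ on $E_\pm$. We apply Lemma \ref{lem:test} with a number $\delta<\mu/2$, which will be fixed in Step 3.

\smallskip
\noindent\emph{Step 1. The lower bound.}
The function $\eta(y):=(f_0(|y|)+\frac12)_+$ has compact support, and $-\Delta\eta=e^U(\eta-\frac12)$ where $\eta>0$. Hence $\eta_{p,j}(x):=\eta\big((x-x_{p,j})/\e_{p,j}\big)$ satisfies
\[
Q_p(\eta_{p,j})\to\int_{\R^2}\big(|\nabla\eta|^2-e^U\eta^2\big)=-\frac12\int_{\R^2}e^U\eta<0 .
\]
The $\eta_{p,j}$ have disjoint supports, on which $L_pT_{p,\ba}=0$. So for nonzero $(\ba,\boldsymbol b)\in E_-\times\R^k$,
\[
Q_p\Big(T_{p,\ba}+\sum_jb_j\eta_{p,j}\Big)=Q_p(T_{p,\ba})+\sum_jb_j^2\,Q_p(\eta_{p,j})<0 .
\]
This gives $m(u_p)\ge k+m(\bxi,\Psi_k)$.

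\smallskip
\noindent\emph{Step 2. Positivity on $Y_p$.}
Let $0<\rho<\min\{r,\rho_0/2\}$ and $\Omega_\rho:=\Omega\setminus\bigcup_j\overline{B_\rho(x_{p,j})}$. For $\psi\in H^1_0(\Omega)$, let $\hat\psi\in H^1_0(\Omega)$ be equal to $\psi$ in $\Omega_\rho$ and harmonic in each $B_\rho(x_{p,j})$. The trace and Poincar\'e inequalities in $B_2\setminus B_1$, and the scale invariance of the Dirichlet integral, give an absolute constant $c_0>0$ with
\[
\int_{\Omega_\rho}|\nabla\psi|^2\ge2c_0\|\hat\psi\|^2 .
\]
The divergence theorem, H\"older's inequality and the embedding $H^1_0\subset L^4$ give
\[
\int_{\partial B_\rho(x_{p,j})}\psi^2\le\int_{B_\rho(x_{p,j})}\Big(\frac2\rho\hat\psi^2+2|\hat\psi||\nabla\hat\psi|\Big)\le C\|\hat\psi\|^2 .
\]
By \eqref{Theta} and $Z_{p,j}\to\Theta_j$, we also have $|\partial_\nu Z_{p,j}/Z_{p,j}|\le C\rho$ on $\partial B_\rho(x_{p,j})$ when $\rho$ is small and $p\ge p(\rho)$. In both estimates $C$ is independent of $\rho$. Finally, $V_p\to0$ uniformly in $\Omega_\rho$. Fixing $\rho$ small and then taking $p$ large, we obtain from Lemma \ref{lem:three}
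\begin{equation}\label{coer}
Q_p(\psi)\ge\int_{\Omega_\rho}\big(|\nabla\psi|^2-V_p\psi^2\big)-C\rho\|\hat\psi\|^2\ge c_0\|\hat\psi\|^2
\qquad\text{for }\psi\in Y_p .
\end{equation}

\smallskip
\noindent\emph{Step 3. The upper bound.}
Let $\ba\in E_+$ and $\psi\in Y_p$. Since $L_pT_{p,\ba}$ vanishes outside $\Omega_\rho$, we have $\int_\Omega\psi L_pT_{p,\ba}=\int_\Omega\hat\psi L_pT_{p,\ba}$. Lemma \ref{lem:test} and \eqref{coer} then give
\begin{equation}\label{pos}
Q_p(T_{p,\ba}+\psi)\ge\frac\mu2|\ba|^2-2\delta|\ba|\|\hat\psi\|+c_0\|\hat\psi\|^2\ge c\big(|\ba|^2+\|\hat\psi\|^2\big),
\end{equation}
provided that $\delta^2<\mu c_0/2$. This is our choice of $\delta$; it does not involve $\rho$ or $p$.

By \eqref{pos}, $T_{p,\ba}+\psi=0$ forces $\ba=0$. Hence the space $P:=\{T_{p,\ba}:\ba\in E_+\}+Y_p$ has codimension at most
\[
3k-\dim E_+=k+m_0(\bxi,\Psi_k).
\]
Let $N$ be the span of the eigenfunctions of \eqref{eig} with $\lambda\le1$, and let $\phi\in N\cap P$. Then $Q_p(\phi)\le0$, so \eqref{pos} shows that $Q_p(\phi)=0$ and that $\phi=0$ in $\Omega_\rho$. As $\phi\in N$, the first fact gives $L_p\phi=0$. The second then gives $\phi\equiv0$ by unique continuation. Therefore $m_0(u_p)=\dim N\le k+m_0(\bxi,\Psi_k)$. The remaining assertions of the theorem are immediate.
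\qed

\section{Local uniqueness}\label{sec:unique}

\subsection{A Schwarz lemma for the linearized equation}

\begin{Lem}\label{lem:schwarz}
Let $R_n\to+\infty$. Let $c_n\in C(\overline{B_{R_n}})$ satisfy $c_n\to e^U$ locally uniformly and $|c_n(y)|\le C(1+|y|)^{-3}$. Then there is $C'$ such that, for large $n$, every $\varphi\in C^2(\overline{B_{R_n}})$ with
\[
-\Delta\varphi=c_n\varphi,\qquad\varphi(0)=0,\qquad\nabla\varphi(0)=0
\]
satisfies
\[
|\varphi(y)|\le C'\Big(\frac{|y|}{R_n}\Big)^{3/2}\osc_{\partial B_{R_n}}\varphi\qquad\text{in }B_{R_n}.
\]
\end{Lem}

\begin{proof}
Otherwise, along a subsequence, there are solutions $\varphi_n$ with
\[
\sup_{0<|y|\le R_n}|y|^{-3/2}|\varphi_n(y)|=1,\qquad\osc_{\partial B_{R_n}}\varphi_n=o(R_n^{3/2}).
\]
Subtract from the Newtonian potential of $c_n\varphi_n$ its affine Taylor polynomial at $0$, that is, set
\[
N_n(y):=\int_{B_{R_n}}K(y,z)c_n(z)\varphi_n(z)\,dz,\qquad
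K(y,z):=-\frac1{2\pi}\Big(\log\frac{|y-z|}{|z|}+\frac{y\cdot z}{|z|^2}\Big).
\]
For fixed $y$, the kernel is $O(|z|^{-1})$ at the origin and $O(|z|^{-2})$ at infinity. By scaling and rotation,
\[
\int_{\R^2}|K(y,z)||z|^{\gamma-2}\,dz=C_\gamma|y|^\gamma<\infty\qquad\text{for }1<\gamma<2.
\]
We have $|c_n\varphi_n|\le C|z|^{\gamma-2}$ for both $\gamma=\frac54$ and $\gamma=\frac74$. Hence $|N_n(y)|\le C\min\{|y|^{5/4},|y|^{7/4}\}$.

The function $\varphi_n-N_n$ is harmonic and vanishes at $0$ together with its gradient. Its oscillation on $\partial B_{R_n}$ is $o(R_n^{3/2})$, so it is bounded by $(|y|/R_n)^2\,o(R_n^{3/2})$. Consequently
\[
|y|^{-3/2}|\varphi_n(y)|\le o(1)+C\min\{|y|^{-1/4},|y|^{1/4}\},
\]
and the supremum $1$ is attained in a fixed compact subset of $\R^2\setminus\{0\}$. By elliptic estimates, a subsequence of $\varphi_n$ converges locally uniformly to a solution $\varphi\not\equiv0$ of $-\Delta\varphi=e^U\varphi$ in $\R^2$, with $|\varphi(y)|\le|y|^{3/2}$.

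Each Fourier coefficient of $\varphi$ is a multiple of the corresponding function \eqref{fm}. But the bound $O(t^{3/2})$ fails at the origin for $f_0$ and $f_1$, and it fails at infinity for $f_m$ with $m\ge2$. So $\varphi\equiv0$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:unique}}
The nondegeneracy is part of Theorem \ref{thm:morse}. We mark with a tilde the quantities attached to $\tilde u_p$, and take $r$ such that Lemma \ref{lem:neck} applies to both solutions. Put $\lambda_{p,j}:=\tilde\e_{p,j}/\e_{p,j}$, and note that $\lambda_{p,j}^{2/(p-1)}=M_{p,j}/\tilde M_{p,j}\to1$. We compare $v_p$ with a translated and dilated copy of $\tilde v_p$:
\[
\Phi_{p,j}(x):=v_p(x)-\lambda_{p,j}^{2/(p-1)}\,\tilde v_p\big(\tilde x_{p,j}+\lambda_{p,j}(x-x_{p,j})\big).
\]
By \eqref{scale}, in the variable $y=(x-x_{p,j})/\e_{p,j}$ this is $\frac{M_{p,j}}{8\pi\sqrt e}(w_{p,j}-\tilde w_{p,j})$. It vanishes at $y=0$ together with its gradient. It also solves $-\Delta_y\Phi_{p,j}=c_p\Phi_{p,j}$, where $c_p$ is a continuous function lying between $\mathcal V_{p,j}$ and $\tilde{\mathcal V}_{p,j}$.

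If $\lambda_{p,j}\le2$, then \eqref{decay} holds for both potentials when $|y|\le r/(2\e_{p,j})$. In that case Lemma \ref{lem:schwarz} gives
\begin{equation}\label{key}
|\Phi_{p,j}(x)|\le C|x-x_{p,j}|^{3/2}\osc_{\partial B_{r/2}(x_{p,j})}\Phi_{p,j}\qquad\text{in }B_{r/2}(x_{p,j}).
\end{equation}

\smallskip
\noindent\emph{Step 1. We have $\lambda_{p,j}\to1$ for each $j$.}
Passing to a subsequence, and exchanging the two solutions if necessary, we may assume that $\lambda_{p,j}\to\lambda\in[0,1]$. By (c), the oscillation in \eqref{key} is bounded.

Fix $x$ with $0<|x-\xi_j|<r/2$. By \eqref{key}, $\tilde v_p$ stays bounded at the points $\tilde x_{p,j}+\lambda_{p,j}(x-x_{p,j})$. If $\lambda=0$, these points tend to $\xi_j$. This is impossible, because superharmonicity gives
\[
\liminf_{p\to+\infty}\ \min_{\overline{B_s(\xi_j)}}\tilde v_p\ge\min_{\partial B_s(\xi_j)}\Gamma ,
\]
and the right side tends to $+\infty$ as $s\to0$. So $\lambda>0$, and \eqref{key} yields
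\[
\big|\Gamma(x)-\Gamma\big(\xi_j+\lambda(x-\xi_j)\big)\big|\le C|x-\xi_j|^{3/2}.
\]
Letting $x\to\xi_j$, we find $\log\lambda=0$.

\smallskip
\noindent\emph{Step 2. The limit of the normalized difference.}
Let $D:=\Omega\setminus\bigcup_jB_{r/4}(\xi_j)$ and
\[
t_p:=\sup_D|v_p-\tilde v_p|+\sum_j\big(|\tilde x_{p,j}-x_{p,j}|+|\lambda_{p,j}-1|\big).
\]
Then $t_p\to0$. If $t_p=0$, then $\Phi_{p,j}=v_p-\tilde v_p$, and \eqref{key} gives $v_p\equiv\tilde v_p$. So suppose that $t_p>0$ along a sequence. Set $\phi_p:=(v_p-\tilde v_p)/t_p$. Passing to a subsequence, we may assume that
\[
\frac{\tilde x_{p,j}-x_{p,j}}{t_p}\to a_j\in\R^2,\qquad\frac{\lambda_{p,j}-1}{t_p}\to b_j\in\R .
\]
Note that $\lambda_{p,j}^{2/(p-1)}=1+O(t_p/p)$. By the mean value theorem and (a),
\begin{equation}\label{shift}
\phi_p-\frac{\Phi_{p,j}}{t_p}\to a_j\cdot\nabla\Gamma+b_j\Theta_j\qquad\text{locally uniformly in }B_r(\xi_j)\setminus\{\xi_j\}.
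\end{equation}
Since $|\phi_p|\le1$ in $D$, it follows that $\Phi_{p,j}=O(t_p)$ on $\partial B_{r/2}(x_{p,j})$. Thus \eqref{key} gives
\begin{equation}\label{flat}
|\Phi_{p,j}(x)|\le Ct_p|x-x_{p,j}|^{3/2}\qquad\text{in }B_{r/2}(x_{p,j}).
\end{equation}
By \eqref{shift} and \eqref{flat}, $\phi_p$ is locally bounded in $\overline\Omega\setminus\mathcal S$. Moreover $|\Delta\phi_p|\le(V_p+\tilde V_p)|\phi_p|$. Hence a subsequence converges, locally uniformly in $\overline\Omega\setminus\mathcal S$, to a harmonic function $h$ that vanishes on $\partial\Omega$. It satisfies
\begin{gather}
h=a_j\cdot\nabla\Gamma+b_j\Theta_j+O(|x-\xi_j|^{3/2})\qquad\text{near }\xi_j,\label{match}\\
\sup_D|h|+\sum_j\big(|a_j|+|b_j|\big)=1.\label{norm}
\end{gather}

\smallskip
\noindent\emph{Step 3. Conclusion.}
By \eqref{match} and Lemma \ref{lem:hess}, $h-h_{\ba}$ is bounded near $\mathcal S$. Its singularities are therefore removable, and so $h=h_{\ba}$. In view of \eqref{Theta}, the expansion \eqref{match} now reads
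\[
g_{\ba,j}(x)=-\frac{b_j}{2\pi}+O(|x-\xi_j|^{3/2}).
\]
Thus $\nabla g_{\ba,j}(\xi_j)=0$ for every $j$, which by Lemma \ref{lem:hess} means $A\ba=0$. As $A$ is invertible, $\ba=0$. Then $h=0$ and $g_{\ba,j}=0$, so $b_j=0$ for every $j$. This contradicts \eqref{norm}.
\qed

\section{The degree formula}\label{sec:degree}

We first specify the set in which the degree is taken. Choose $\tau\in(0,d)$ such that $\bxi$ is the only critical point of $\Psi_k$ in $\prod_j\overline{B_\tau(\xi_j)}$. Consider the bounded open set
\[
\mathcal O_p:=\Big\{u\in C(\overline\Omega):\ \|u\|_\infty<2,\quad\Big|p\int_\Omega u_+^{p+1}-8\pi ek\Big|<1,\quad\max_{\overline{B_\tau(\xi_j)}}u>1\ \text{ for all }j\Big\}.
\]
The solutions of \eqref{LE} are the nonzero fixed points of the compact $C^1$ map $\mathcal K_p(u):=(-\Delta)^{-1}u_+^p$. They satisfy $\|u\|^2=\int_\Omega u^{p+1}$. Every $k$-spike solution concentrating at $\bxi$ lies in $\mathcal O_p$ for large $p$.

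Conversely, apply Theorem \ref{thm:asym} to any sequence of fixed points in $\overline{\mathcal O_p}$ with $p\to+\infty$. The energy condition forces exactly $k$ spikes. The last condition puts one of them in each $\overline{B_\tau(\xi_j)}$. By the choice of $\tau$, the concentration point is $\bxi$. In particular $\partial\mathcal O_p$ contains no fixed point for large $p$, and the total degree in Theorem \ref{thm:degree} is $\deg(I-\mathcal K_p,\mathcal O_p,0)$.

\begin{proof}[Proof of Theorem \ref{thm:degree}]
For large $p$, the set $\mathcal O_p$ contains a fixed point $u_p$ by Theorem \ref{thm:EMP}. By the preceding discussion and Theorem \ref{thm:unique}, it contains no other, and $u_p$ is nondegenerate.

The operator $\mathcal K_p'(u_p)\phi=(-\Delta)^{-1}(V_p\phi)$ is symmetric in $H^1_0(\Omega)$, and its nonzero eigenvalues are the reciprocals of those of \eqref{eig}. So exactly $m(u_p)$ of them, counted with algebraic multiplicity, exceed $1$. This is true whether the operator acts on $C(\overline\Omega)$ or on $H^1_0(\Omega)$. The Leray-Schauder index formula and Theorem \ref{thm:morse} give
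\[
\deg(I-\mathcal K_p,\mathcal O_p,0)=(-1)^{m(u_p)}=(-1)^{k+m(\bxi,\Psi_k)}.\qedhere
\]
\end{proof}

\end{document}
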